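\documentclass[]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{\sc Theorem}
\newtheorem{claim}{\sc Claim}
\newtheorem{lem}{\sc Lemma}
\newtheorem{example}{\sc Example}
\def\C{\mathbb{C}}
\def\CD{\widehat\C}
\def\PP{\mathbb{P}}
\def\NN{\overline N}
\def\Lim{\operatorname{Lim}}
\def\ende{\square}
\def\Ende{\hfill$\ende$}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent {\it Proof.~}}
\def\und{\quad{\rm and}\quad}

\begin{document}
\begin{center}{\Large\sc Meromorphic Functions Sharing\\ Five Pairs of Small Functions\\}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\sc Abstract.} We determine all transcendental meromorphic functions $f$ and $g$ in the plane that share five pairs of small functions, with no assumption on multiplicities. Either $g$ is a M\"obius transformation of $f$ with small coefficients, or the pair arises from {\sc Gundersen}'s example, and then the targets have constant cross-ratios. The result is stable. Apart from these two cases, the characteristics of $f$ and $g$ are at most an absolute constant times the sum of the characteristics of the ten targets and the counting function of the points where sharing fails.\end{quote}

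\section{Introduction}

Let $f$ and $g$ be transcendental meromorphic functions in the plane and put $T(r)=T(r,f)+T(r,g)$; the notation is that of \cite{Hayman}. A set of radii $r\ge3$ is {\it exceptional} if it has finite measure with respect to $d\log\log r$. The symbol $\|$ marks estimates that hold outside such a set, and $S(r)$ stands for any function that is $o(T(r))~\|$. A meromorphic function $a$ is {\it small} if $T(r,a)=S(r)$; the constant $\infty$ is admitted and has characteristic zero.

We say that $f$ and $g$ share the pair $(a,b)$ {\sc IM} if the equations $f(z)=a(z)$ and $g(z)=b(z)$ have the same solutions, and {\sc CM} if the multiplicities agree as well. They share it {\sc IM}$^*$ if the points where only one equation holds have reduced counting function $S(r)$. In any list of pairs $(a_\nu,b_\nu)$ the $a_\nu$ are distinct, and so are the $b_\nu$. A M\"obius transformation with small coefficients is called {\it quasi-M\"obius}. The following theorem is due to {\sc Czubiak} and {\sc Gundersen} for constants, and to {\sc Zhang} and {\sc Yang} in general.

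\smallskip{\sc Theorem A~(\cite{CG,ZY})} {\it If $f$ and $g$ share six pairs of small functions {\sc IM}$^*$, then $g$ is a quasi-M\"obius transformation of $f$.}

\smallskip Five pairs are not enough, as {\sc Gundersen}'s functions $Q(e^z)$ and $\widetilde Q(e^z)$ show \cite{G1}, where
\be\label{QQ}Q(t)=\frac{t+1}{(t-1)^2}\und\widetilde Q(t)=\frac{(t+1)^2}{8(t-1)}.\ee
They share four values {\sc IM} and, as {\sc Reinders} observed, a fifth pair {\sc CM}. {\sc Steinmetz} \cite{St1} characterised this example by the existence of a {\sc CM}-pair with small proximity functions, and asked whether that hypothesis can be dropped. Two {\sc CM}-pairs among five were excluded in \cite{GST}. Our starting point is the main result of \cite{St2}.

\smallskip{\sc Theorem B~(\cite{St2})} {\it If $f$ and $g$ share five pairs of values, one of them {\sc CM}, and are not related by a M\"obius transformation, then they parameterise an algebraic curve of genus zero.}

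\smallskip For shared values, rather than pairs, {\sc Wen}, {\sc Wu} and {\sc Yao} recently proved

\smallskip{\sc Theorem C~(\cite{WWY})} {\it Functions that share four values {\sc IM} are algebraically dependent over $\C$.}

\smallskip They also list the possible relations. Theorems B and C concern constant targets. For pairs of small functions, the results known to us that identify $f$ and $g$ need six pairs or conditions on multiplicities, and end with a quasi-M\"obius relation; see \cite{LY,ZY,QA}.

In this paper the targets in Theorem B are allowed to move, the {\sc CM}-hypothesis is removed, and the curve is determined. Moreover, the targets need not be small and the unshared points need not be rare: both may amount to a fixed proportion of $T(r)$. The one deep result we use is {\sc Yamanoi}'s theorem. In it, all counting and characteristic functions are divided by the degree of the covering.

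\smallskip{\sc Theorem D~(\cite[Theorem 1]{Yamanoi})} {\it For every $q$ and $\epsilon>0$ there is a constant $C(q,\epsilon)$ with the following property. Let $Y\to\C$ be a finite branched covering with ramification counting function $N_{\rm ram}(r)$, and let $v,w_1,\dots,w_q$ be distinct meromorphic functions on $Y$, with $v$ non-constant. Then}
$$(q-2-\epsilon)T(r,v)\le\sum_{j=1}^q\NN(r,v=w_j)+C(q,\epsilon)\Big(\sum_{j=1}^qT(r,w_j)+N_{\rm ram}(r)\Big)+o(T(r,v))~\|.$$

Several ideas are borrowed. Comparing the zeros of low degree polynomials in $f$ and $g$ with the Second Main Theorem goes back to \cite{CG,G2}. For constant targets, the functions $\phi,\widetilde\phi$ of section~\ref{CONSTR} are essentially those of \cite{St2}. We adapt them to moving targets by combining logarithmic derivatives, in the spirit of {\sc Li} and {\sc Qiao} \cite{LQ}. The hyperbolic metric and its cusp coordinates are applied to shared values in \cite{WWY}. The series in section~\ref{GEOD} come from the constant terms of {\sc Eisenstein} series. Auxiliary polynomials and ultrapowers are standard devices.

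\section{Algebraic Curves}\label{CURVES}

Let $k$ be a field of characteristic zero, and let $c_\nu=(a_\nu,b_\nu)\in k^2$ $(1\le\nu\le5)$ have distinct first and distinct second coordinates. An {\it $(i,j)$-form} is a polynomial of degree at most $i$ in $x$ and at most $j$ in $y$, viewed as a section of $\mathcal O(i,j)$ on $\PP^1\times\PP^1$. By counting coefficients, there are non-zero $(2,1)$-forms and $(1,2)$-forms that vanish at all five points. There are also two independent $(2,2)$-forms that vanish at $c_1,\dots,c_4$ and doubly at $c_5$.

The points are {\it in general position} if no non-zero $(1,1)$-form vanishes at four of them. In this case there are $D_\nu\in k\setminus\{0\}$ with
\be\label{D}\sum D_\nu=\sum D_\nu a_\nu=\sum D_\nu b_\nu=\sum D_\nu a_\nu b_\nu=0.\ee
Put $A(x)=\prod(x-a_\nu)$, $B(y)=\prod(y-b_\nu)$, $A_\nu=A_x(a_\nu)$, $B_\nu=B_y(b_\nu)$, and
\be\label{FF}F(x,y)=A(x)\sum_\nu D_\nu\frac{y-b_\nu}{x-a_\nu},\qquad\widetilde F(x,y)=B(y)\sum_\nu D_\nu\frac{x-a_\nu}{y-b_\nu}.\ee

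\begin{lem}\label{L1} $F$ is a $(2,1)$-form and $\widetilde F$ is a $(1,2)$-form. Both vanish at every $c_\nu$, and their differentials are linearly independent there. Moreover,
\be\label{grad}F_x(c_\nu)=A_\nu\sum_{\mu\ne\nu}D_\mu\frac{b_\nu-b_\mu}{a_\nu-a_\mu}\und F_y(c_\nu)=A_\nu D_\nu.\ee\end{lem}

\proof By (\ref{D}) the sum in $F$ is $O(x^{-3})$ as $x\to\infty$, so $F$ is a $(2,1)$-form. The equations $F(c_\nu)=0$ and (\ref{grad}) are read off from (\ref{FF}). If $F$ were reducible over $\overline k$, it would have a $(1,0)$-form as a factor. That factor vanishes at no more than one $c_\nu$, so the cofactor would vanish at four, which is excluded. The same applies to $\widetilde F$. Two distinct irreducible curves of these bidegrees have intersection number five. Hence they meet transversally at the five points $c_\nu$.\Ende

\begin{example}\label{EX1}\rm The functions (\ref{QQ}) take the following pairs of values $(\widehat a_\nu,\widehat b_\nu)$.
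$$\begin{array}{c|ccccc}
\nu&1&2&3&4&5\\\hline
(\widehat a_\nu,\widehat b_\nu)&(-\frac18,-\frac18)&(\infty,\infty)&(1,1)&(0,0)&(-\frac12,\frac14)\\
t&-3&1&3&-1&\pm i\sqrt3\\
\text{multiplicity}&(2:1)&(2:1)&(1:2)&(1:2)&(1:1)
\end{array}$$
The only further solutions of $Q=\widehat a_\nu$ or $\widetilde Q=\widehat b_\nu$ are $t=0$ and $t=\infty$, which are mapped to $(1,-\frac18)$ and $(0,\infty)$. The parameter is recovered from
\be\label{inverse}t=1+\frac{8\widetilde Q(t)-2}{2Q(t)+1}.\ee\end{example}

\begin{example}\label{EX2}\rm {\sc Reinders} \cite{Re} found elliptic functions that share $0,1,-1,\infty$ and parameterise the curve $(y-x)^4=16xy(x^2-1)(y^2-1)$ of genus one. Thus the number five in the theorems below cannot be lowered.\end{example}

\section{Results}\label{MAIN}

The standing hypothesis involves neither growth nor sharing.

\begin{itemize}\item[{\sc (H)}] $f$ and $g$ are transcendental meromorphic functions, and $a_\nu,b_\nu$ $(1\le\nu\le5)$ are meromorphic functions or $\infty$. The functions $f,a_1,\dots,a_5$ are distinct, and so are $g,b_1,\dots,b_5$.\end{itemize}

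Let $\NN_\nu^*(r)$ be the reduced counting function of the points where exactly one of the equations $f(z)=a_\nu(z)$ and $g(z)=b_\nu(z)$ holds, and put
$$\Delta(r)=\sum_{\nu=1}^5\big(\NN^*_\nu(r)+T(r,a_\nu)+T(r,b_\nu)\big).$$

\begin{theo}\label{T1} There is an absolute constant $C$ such that {\sc (H)} implies at least one of the following statements.
\begin{itemize}
\item[(i)] $g=M(f)$, where $M$ is a M\"obius transformation with meromorphic coefficients and $M(a_\nu)=b_\nu$ for at least three indices $\nu$.
\item[(ii)] There are a meromorphic function $h$ and M\"obius transformations $M_1,M_2$ with meromorphic coefficients such that, after renumbering the pairs,
\be\label{gund}f=M_1(Q(h)),\quad g=M_2(\widetilde Q(h)),\quad a_\nu=M_1(\widehat a_\nu),\quad b_\nu=M_2(\widehat b_\nu)\ee
for $1\le\nu\le5$.
\item[(iii)] $T(r,f)+T(r,g)\le C\,\Delta(r)~\|$.
\end{itemize}\end{theo}

For small targets one always has $\Delta(r)\le5T(r)+S(r)$, so (iii) is then best possible up to the value of $C$. The case $\Delta(r)=S(r)$ gives the announced classification.

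\begin{theo}\label{T2} Suppose $f$ and $g$ share five pairs of small functions {\sc IM}$^*$. Then either $g$ is a quasi-M\"obius transformation of $f$, or {\rm(\ref{gund})} holds after renumbering, with quasi-M\"obius transformations $M_1,M_2$ and
\be\label{omit}\NN(r,h)+\NN(r,1/h)=S(r).\ee
Conversely, all functions of the second kind share the five pairs {\sc IM}$^*$.\end{theo}

In the second case all cross-ratios of the $a_\nu$, and of the $b_\nu$, are constant.

\smallskip{\sc Addendum to Theorem~\ref{T2}.} {\it
\begin{itemize}
\item[I.] There is an absolute constant $K$ with the following property. If the targets are small, and every zero of $f-a_\nu$ or $g-b_\nu$ of multiplicity at most $K$ is a zero of the other function, then {\rm(i)} or {\rm(ii)} holds.
\item[II.] If the targets are constant and shared {\sc IM}, and $g$ is not a M\"obius transformation of $f$, then {\rm(\ref{gund})} holds with constant $M_1,M_2$ and with $h$ the exponential of an entire function.
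\end{itemize}}

Part II contains Theorem B and answers the question in \cite{St1}. Theorem~\ref{T1} will be reduced in sections~\ref{PRELIM} and \ref{CONSTR} to the following statement, which is proved in sections~\ref{LOCAL} and \ref{GEOD}.

\begin{theo}\label{T3} Let $f$ and $g$ generate the field of meromorphic functions of a compact Riemann surface $X$ of genus $\gamma$, and let $(a_\nu,b_\nu)\in\C^2$ be five pairs. Let $W$ be the set of points of $X$ where, for some $\nu$, exactly one of the equations $f=a_\nu$ and $g=b_\nu$ holds. Assume that $f$ and $g$ are non-constant and that $|W|\le2-2\gamma$. Then either $\deg f=\deg g=1$, or {\rm(\ref{gund})} holds after renumbering, with constant $M_1,M_2$ and an isomorphism $h:X\to\CD$.\end{theo}

\section{Proof of Theorem~\ref{T1}: Preliminary Results}\label{PRELIM}

Suppose Theorem~\ref{T1} is false. Then for every positive integer $n$ there are functions $f_n,g_n,a_{\nu n},b_{\nu n}$ that satisfy {\sc (H)} but neither (i) nor (ii), and for which
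$$R_n=\{r\ge3:n\Delta_n(r)<T_n(r)\}$$
is not exceptional. Choose an ultrafilter $\mathcal U_n$ on $[3,\infty)$ that contains $R_n$ and the complement of every exceptional set. Choose also a free ultrafilter $\mathcal U$ on the positive integers. For a sequence of non-negative functions $H_n(r)$ define
$$\Lim H=\lim_{n\to\mathcal U}\ \lim_{r\to\mathcal U_n}\frac{2H_n(r)}{T_n(r)}\in[0,\infty].$$
This limit is additive and monotone, and it ignores exceptional sets and terms $o(T_n(r))$. Thus an inequality of {\sc Nevanlinna} theory whose coefficients do not depend on $n$ passes to the limit without its error term. We have $\Lim\Delta=0$. Constant M\"obius transformations change characteristics by $O(1)$ only, so we may assume that no target is the constant $\infty$.

Let $\mathcal M$ be the ultrapower, with respect to $\mathcal U$, of the field of meromorphic functions in the plane. Our data define elements $f,g,a_\nu,b_\nu$ of $\mathcal M$. For $v=(v_n)\in\mathcal M$ put $T(v)=\Lim T(r,v_n)$, and define $m(v)$ and $N(v)$ likewise. Then $T(f)+T(g)=2$. The usual estimates for sums, products, derivatives and roots of polynomials show that
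$$k=\{v\in\mathcal M:T(v)=0\}$$
is a differential field which is algebraically closed in $\mathcal M$. It contains the $a_\nu$ and $b_\nu$. The lemma on the logarithmic derivative gives $m(v'/v)=0$ whenever $v\ne0$ and $T(v)<\infty$.

From now on the index $n$ is suppressed; statements about points of the plane refer to $\mathcal U$-almost every $n$. A set of points is {\it negligible} if its counting function has limit zero, and {\it almost all} means all but a negligible set. The unshared points are negligible. So are the zeros and poles of a non-zero element of $k$, even when counted with multiplicity.

Write $f=f_1/f_0$ and $g=g_1/g_0$ as quotients of entire functions without common zeros, and put $\|f\|=\max(1,|f|)$. For an $(i,j)$-form $P$ over $k$ with $P(f,g)\ne0$, let $N_P$ be the limit of the counting function of the zeros of
$$\widehat P=f_0^ig_0^jP(f,g),$$
and let $m_P$ be the limit of the proximity function of $\|f\|^i\|g\|^j/|P(f,g)|$. The poles of $\widehat P$ come from the coefficients of $P$. Hence {\sc Jensen}'s formula gives
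\be\label{FMT}N_P+m_P=i\,T(f)+j\,T(g).\ee

The common solutions of $f=a_\nu$ and $g=b_\nu$ will be called {\it $c_\nu$-points}. Let $\NN_\nu$ be the limit of their reduced counting function, and $\NN=\sum\NN_\nu$. For different $\nu$ these sets have negligible intersection. Theorem D, with $\epsilon\to0$ after passing to the limit, and the First Main Theorem yield
\be\label{SMT}3\max\{T(f),T(g)\}\le\NN\le5\min\{T(f),T(g)\}.\ee
In particular $f$ and $g$ do not belong to $k$, so each is transcendental over $k$.

\section{Proof of Theorem~\ref{T1}: Construction of an Algebraic Curve}\label{CONSTR}

\begin{lem}\label{L2} $f$ and $g$ are algebraically dependent over $k$.\end{lem}

Assume the contrary, so that (\ref{FMT}) applies to every non-zero form. The next three claims are made under this assumption.

\begin{claim}\label{C1} $T(f)=T(g)=1$ and $\NN=3$. The points $c_\nu$ are in general position, and the forms {\rm(\ref{FF})} satisfy $N_F=N_{\widetilde F}=3$ and $m_F=m_{\widetilde F}=0$.\end{claim}

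\proof A non-zero $(2,1)$-form $P$ through the five points gives
$$\NN\le N_P=2T(f)+T(g)-m_P.$$
By (\ref{SMT}) this forces $T(f)=T(g)=1$, $\NN=N_P=3$ and $m_P=0$. The same holds for $(1,2)$-forms.

Suppose a non-zero $(1,1)$-form vanishes at $c_1,\dots,c_4$. Then $\NN_1+\dots+\NN_4\le2$, hence $\NN_5\ge1$. Take independent $(2,2)$-forms $P_1,P_2$ that vanish at $c_1,\dots,c_4$ and doubly at $c_5$. The quotient $v=\widehat P_1/\widehat P_2$ satisfies $m(v)\le m_{P_2}$ and $N(v)\le N_{P_2}-\NN-\NN_5$. So $T(v)\le4-\NN-\NN_5\le0$, and $P_1-vP_2$ is a non-trivial relation over $k$ between $f$ and $g$. This is a contradiction.\Ende

\smallskip Put $L_\nu=(f-a_\nu)'/(f-a_\nu)$ and $\widetilde L_\nu=(g-b_\nu)'/(g-b_\nu)$, and define
$$\Xi=\sum_\nu D_\nu(g-b_\nu)L_\nu\und\widetilde\Xi=\sum_\nu D_\nu(f-a_\nu)\widetilde L_\nu.$$

\begin{claim}\label{C2} The functions $\phi=\dfrac{F(f,g)}{\widetilde F(f,g)}\,\Xi$ and $\widetilde\phi=\dfrac{\widetilde F(f,g)}{F(f,g)}\,\widetilde\Xi$ belong to $k$.\end{claim}

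\proof By symmetry it suffices to treat $\phi$. From (\ref{D}) we have
\be\label{cancel}\sum D_\nu(g-b_\nu)=\sum D_\nu a_\nu(g-b_\nu)=0.\ee
Since $fL_\nu=a_\nu L_\nu+f'-a_\nu'$, it follows that
\be\label{fXi}f\,\Xi=\sum_\nu D_\nu(g-b_\nu)(a_\nu L_\nu-a_\nu').\ee
Hence $\|f\|\,|\Xi|$ is at most $\|g\|$ times a function whose proximity function has limit zero. Up to another such factor, $|F(f,g)|\le\|f\|^2\|g\|$. Therefore $m(\phi)\le m_{\widetilde F}=0$.

To count poles put $\Xi_0=g_0\Xi/f_0$, so that $\phi=\Xi_0\cdot\widehat F\big/\widehat{\widetilde F}$. The second factor has
$$N\big(\widehat F\big/\widehat{\widetilde F}\,\big)\le N_{\widetilde F}-\NN=0.$$
Let $\Lambda_\nu=L_\nu+f_0'/f_0$ be the logarithmic derivative of $f_1-a_\nu f_0$. By (\ref{cancel}) we may replace $L_\nu$ by $\Lambda_\nu$ both in $\Xi$ and in (\ref{fXi}). This gives
$$f_0\Xi_0=\sum D_\nu(g_1-b_\nu g_0)\Lambda_\nu\und f_1\Xi_0=\sum D_\nu(g_1-b_\nu g_0)(a_\nu\Lambda_\nu-a_\nu').$$
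The poles of $\Lambda_\nu$ are simple. Except at unshared points and at poles of the targets, they are cancelled by zeros of $g_1-b_\nu g_0$. So the poles of both right hand sides are negligible, counted with multiplicity. As $f_0$ and $f_1$ have no common zeros, $N(\Xi_0)=0$. Thus $T(\phi)=0$.\Ende

\begin{claim}\label{C3} For each $\nu$ there is a non-zero homogeneous polynomial $\Pi_\nu$ of degree five over $k$ such that $\Pi_\nu(f-a_\nu,g-b_\nu)$ vanishes to order at least six at almost all $c_\nu$-points.\end{claim}

\proof At a $c_\nu$-point put $\xi=(f-a_\nu)'$ and $\eta=(g-b_\nu)'$. We have to arrange that $\Pi_\nu(\xi,\eta)=0$ there. The derivatives of $F(f,g)$ and $\widetilde F(f,g)$ at this point are
$$\rho=F_x(c_\nu)\xi+F_y(c_\nu)\eta\und\widetilde\rho=\widetilde F_x(c_\nu)\xi+\widetilde F_y(c_\nu)\eta.$$
Since $N_F=N_{\widetilde F}=\NN$, almost all $c_\nu$-points satisfy $\rho\widetilde\rho\ne0$.

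Consider such a point with $\xi\eta\ne0$. There, by (\ref{grad}),
$$\Xi=D_\nu\eta+\sum_{\mu\ne\nu}D_\mu\frac{b_\nu-b_\mu}{a_\nu-a_\mu}(\xi+a_\nu'-a_\mu')=\frac{\rho}{A_\nu}+\varepsilon_\nu,$$
where $\varepsilon_\nu\in k$ does not depend on the point. In the same way $\widetilde\Xi=\widetilde\rho/B_\nu+\widetilde\varepsilon_\nu$. With $\sigma=\rho/\widetilde\rho$ we have $\phi=\sigma\Xi$ and $\widetilde\phi=\widetilde\Xi/\sigma$, that is,
\be\label{two}\sigma\rho=A_\nu(\phi-\varepsilon_\nu\sigma)\und\widetilde\rho=B_\nu(\widetilde\phi\sigma-\widetilde\varepsilon_\nu).\ee
Since $\sigma\rho=\sigma^2\widetilde\rho$, we obtain
$$A_\nu(\phi-\varepsilon_\nu\sigma)=B_\nu\sigma^2(\widetilde\phi\sigma-\widetilde\varepsilon_\nu).$$
By Claim~\ref{C2} this equation for $\sigma$ has coefficients in $k$.

If the equation is non-trivial, multiplication by $\widetilde\rho^{\,3}$ turns it into a homogeneous cubic in $(\xi,\eta)$. This cubic is non-zero, because $(\xi,\eta)\mapsto(\rho,\widetilde\rho)$ is invertible by Lemma~\ref{L1}. If the equation is trivial, then (\ref{two}) contradicts $\widetilde\rho\ne0$. So the points with $\xi\eta\ne0$ are negligible, and any non-zero cubic will do. In both cases take for $\Pi_\nu$ the product of the cubic and $\xi\eta$.\Ende

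\smallskip\noindent{\it Proof} of Lemma~\ref{L2}. Let $\mathfrak m_\nu\subset k[x,y]$ be the maximal ideal of $c_\nu$, and put
$$I_\nu=\big(\Pi_\nu(x-a_\nu,y-b_\nu)\big)+\mathfrak m_\nu^6.$$
For $P\in I_\nu^5$, the function $P(f,g)$ vanishes to order at least $30$ at almost all $c_\nu$-points. The ideal $I_\nu^5$ contains $\Pi_\nu^{5-j}\mathfrak m_\nu^{6j}$ for $0\le j\le5$. Among the homogeneous polynomials of degree $25+j$ in $x-a_\nu$ and $y-b_\nu$, it therefore contains a subspace of codimension $(26+j)-(6j+1)=25-5j$. It also contains $\mathfrak m_\nu^{30}$. Its codimension in $k[x,y]$ is thus at most
$$\tbinom{26}2+25+20+15+10+5=400.$$
As $45^2>5\cdot400$, some non-zero $(44,44)$-form $P$ lies in all five ideals $I_\nu^5$. Now (\ref{FMT}) gives $90=30\NN\le N_P\le88$, which is absurd.\Ende

\smallskip Since $k$ is algebraically closed in $\mathcal M$, the field $k(f,g)$ is the function field of a smooth, geometrically irreducible projective curve $\mathcal K$ over $k$. Let $\gamma$ be its genus, and define the set $W\subset\mathcal K(\overline k)$ as in Theorem~\ref{T3}.

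\begin{lem}\label{L3} $|W|\le2-2\gamma$.\end{lem}

\proof We recall how places specialise. Fix a projective embedding of $\mathcal K$, finitely many places $\mathfrak p$, and finitely many non-zero $v\in k(f,g)$. These data are described by finitely many polynomial identities over $k$. Let $z$ avoid the zeros and poles of a suitable finite set of non-zero elements of $k$. Evaluating the coefficients at $z$ then turns $\mathcal K$ into a smooth curve $\mathcal K_z$, the places into disjoint reduced divisors $\mathfrak p_z$, and the divisor of each $v$ into the divisor of its specialisation. The inclusion $k(f,g)\subset\mathcal M$ provides a point $\Gamma(z)\in\mathcal K_z$ that depends holomorphically on $z$.

Say that $z$ belongs to $\mathfrak p$ if $\Gamma(z)\in\mathfrak p_z$, and let $\NN(\mathfrak p)$ be the limit of the reduced counting function of these points. Enlarging the data affects only a negligible set. Almost all zeros of $v$ belong to places where $v$ vanishes. At almost all points belonging to such a place, $v$ vanishes to order at least $\operatorname{ord}_{\mathfrak p}v$. In particular, the points belonging to a place in $W$ are almost all unshared, so $\NN(\mathfrak p)=0$ for these places.

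Let $d=[k(f,g):k(f)]$. We claim that every place satisfies
\be\label{place}\NN(\mathfrak p)\le\frac{\deg\mathfrak p}{d}\,T(f).\ee
Replacing $f$ by $1/f$ if necessary, assume that $f$ is regular at $\mathfrak p$. The elements $P(f,g)$, with $P$ an $(l,d-1)$-form, make up a space of dimension $d(l+1)$, and their orders at $\mathfrak p$ are bounded below independently of $l$. So one of them, $v\ne0$, has $\operatorname{ord}_{\mathfrak p}v\ge dl/\deg\mathfrak p-O(1)$. On the other hand,
$$\operatorname{ord}_{\mathfrak p}v\cdot\NN(\mathfrak p)\le T(v)\le l\,T(f)+d\,T(g)$$
for large $l$. Letting $l\to\infty$ gives (\ref{place}).

Let $V\subset\PP^1(\overline k)$ be a finite {\sc Galois}-stable set that contains $f(W)$ and all branch values of $f$. Its elements are represented by meromorphic functions on coverings of the plane of bounded degree. These coverings ramify only over a negligible set, and the characteristics of the elements of $V$ have limit zero. Theorem D and (\ref{place}) give
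$$(|V|-2)T(f)\le\sum_{\mathfrak p\subset f^{-1}(V)}\NN(\mathfrak p)\le\frac{|f^{-1}(V)|-|W|}{d}\,T(f).$$
By the {\sc Riemann--Hurwitz} formula, $|f^{-1}(V)|=d(|V|-2)+2-2\gamma$. As $T(f)>0$, the lemma follows.\Ende

\smallskip\noindent{\it End of proof} of Theorem~\ref{T1}. The curve $\mathcal K$, the functions $f,g$ and the targets are defined over a finitely generated field $k_0\subset k$. Embed $k_0$ in $\C$ and apply Theorem~\ref{T3}.

If $f$ and $g$ have degree one, then $g=M(f)$ with $M$ defined over $k_0$. Each $\nu$ with $M(a_\nu)\ne b_\nu$ contributes the point $f=a_\nu$ to $W$, so there are at most two such $\nu$.

Otherwise (\ref{gund}) holds. The maps $M_1$ and $M_2$ are determined by three targets each, hence are defined over $k_0$. By (\ref{inverse}), $h\in k_0(f,g)$.

So the identities in (i) or those in (ii) hold in $\mathcal M$, and therefore for $\mathcal U$-almost every $n$. This contradicts the choice of the data.\Ende

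\section{Proof of Theorem~\ref{T3}: The Shared Points}\label{LOCAL}

Assume that $d_1=\deg f$ and $d_2=\deg g$ are not both equal to one. Put
$$Z_\nu=f^{-1}(a_\nu)\cap g^{-1}(b_\nu),\qquad n_\nu=|Z_\nu|,\qquad Z=Z_1\cup\dots\cup Z_5.$$
Let $p_z$ and $q_z$ be the local degrees of $f$ and $g$ at $z\in X$. The {\sc Riemann--Hurwitz} formula gives
\be\label{RH}|Z|+|W|\ge|f^{-1}\{a_1,\dots,a_5\}|\ge3d_1+2-2\gamma\ge3d_1+|W|.\ee
Hence $|Z|\ge3d_1$, and likewise $|Z|\ge3d_2$.

A non-zero $(2,1)$-form cannot vanish identically on $X$, for then $d_1=1$, $d_2=2$ and $6\le|Z|\le5$. It therefore has $2d_1+d_2$ zeros on $X$. Taking such a form through the five points, and then a $(1,2)$-form, we find
$$d_1=d_2=d\ge2\und|Z|=3d.$$
So equality holds throughout (\ref{RH}), and we have proved

\begin{lem}\label{L4} $|W|=2-2\gamma$, and $f$ and $g$ are unbranched coverings of $\CD\setminus\{a_1,\dots,a_5\}$ and $\CD\setminus\{b_1,\dots,b_5\}$ by the same surface $\Omega=X\setminus(Z\cup W)$. Every non-zero $(2,1)$-form or $(1,2)$-form through the five points has divisor exactly $Z$ on $X$. In particular, $\min\{p_z,q_z\}=1$ on $Z$.\end{lem}

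\begin{lem}\label{L5} If $n_\nu=d$ for some $\nu$, then {\rm(\ref{gund})} holds.\end{lem}

\proof Let $n_5=d$. A $(2,2)$-form that vanishes at $c_1,\dots,c_4$ and doubly at $c_5$ has at least $4d$ zeros on $Z$. We can choose a non-zero one with a further zero on $X$, and this form vanishes identically on $X$. As $d\ge2$, it is the irreducible equation of the image of $X$, and $d=2$. The image has arithmetic genus one and is singular at $c_5$. So $\gamma=0$, and there is no other singular point. Hence $n_\nu\le1$ for $\nu\le4$, and $|Z|=6$ shows that each of these $Z_\nu$ is a single point $z_\nu$.

Every fibre $f^{-1}(a_\nu)$ or $g^{-1}(b_\nu)$ meets $Z$. By Lemma~\ref{L4}, the critical points of $f$ and $g$ therefore lie among $z_1,\dots,z_4$, and none is critical for both. Say $z_1,z_2$ are critical for $f$ and $z_3,z_4$ for $g$. The two points of $W$ then lie over $a_3,a_4$ and over $b_1,b_2$. After renumbering, choose a coordinate $h$ on $X$ such that $z_2=1$ and the points $0,\infty$ are mapped to $(a_3,b_1)$ and $(a_4,b_2)$.

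The covering involution of $f$ fixes $z_1$ and $1$, and sends $0$ to $z_3$ and $\infty$ to $z_4$. That of $g$ fixes $z_3$ and $z_4$, and sends $\infty$ to $1$. Thus
$$z_3=\frac{2z_1}{z_1+1},\qquad z_4=\frac{z_1+1}2,\qquad z_3+z_4=2.$$
This gives $(z_1+1)^2=4$, so $(z_1,z_2,z_3,z_4)=(-3,1,3,-1)$. Now $f$ and $g$ have the same critical points as $Q$ and $\widetilde Q$, whence $f=M_1(Q(h))$ and $g=M_2(\widetilde Q(h))$. The two involutions $(3-t)/(t+1)$ and $(t+3)/(t-1)$ agree on $Z_5$, so $Z_5=\{\pm i\sqrt3\}$. Example~\ref{EX1} now yields the targets.\Ende

\smallskip It remains to derive a contradiction from the assumption
\be\label{less}n_\nu<d\qquad(1\le\nu\le5).\ee
A non-zero $(1,1)$-form has $2d$ zeros on $X$. Hence any three of the $n_\nu$ have sum at most $2d$, and by (\ref{less}) the points $c_\nu$ are in general position. We use the forms (\ref{FF}), evaluated at $(f,g)$. By Lemma~\ref{L4} the differentials
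$$\omega=\frac{F^2\,df}{\widetilde F\,A(f)}\und\widetilde\omega=\frac{\widetilde F^2\,dg}{F\,B(g)}$$
have simple poles on $W$ and no other zeros or poles. (At a pole of $f$ the triple zero of $df/A(f)$ cancels the pole of $F^2/\widetilde F$.) So $\widetilde\omega=\kappa\omega$ with a constant $\kappa\ne0$, that is,
\be\label{cube}\kappa\Big(\frac F{\widetilde F}\Big)^3=\frac{A(f)\,dg}{B(g)\,df}.\ee

\begin{claim}\label{C4} Each $Z_\nu$ contains at most one point with $p_z>1$, at most one with $q_z>1$, and at most three with $p_z=q_z=1$. In particular $d\le8$.\end{claim}

\proof Give the three punctured surfaces in Lemma~\ref{L4} their complete hyperbolic metrics. Then $f$ and $g$ are local isometries on $\Omega$. At each puncture there is a coordinate $t$, unique up to rotation, in which the metric is $|dt|/(|t|\log(1/|t|))$. Let $\xi(x)$, $\eta(y)$ and $t$ be these coordinates at $a_\nu$, $b_\nu$ and $z\in Z_\nu$. Then
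\be\label{cusp}\xi(f)=e^{i\theta}t^{p_z}\und\eta(g)=e^{i\theta'}t^{q_z}\ee
with real constants $\theta,\theta'$. Choose zero-free holomorphic functions $U(x)$ near $a_\nu$ and $\widetilde U(y)$ near $b_\nu$ with $U^3=A\,\xi_x/\xi$ and $\widetilde U^3=\kappa B\,\eta_y/\eta$. They do not depend on $z$. Logarithmic differentiation of (\ref{cusp}), together with (\ref{cube}), shows that near $z$
\be\label{pencil}F\,\widetilde U(g)=\sigma_z\,\widetilde F\,U(f)\quad\text{with a constant $\sigma_z$ such that}\quad\sigma_z^3=q_z/p_z.\ee

By Lemma~\ref{L1}, for every $\sigma$ the germ $F\widetilde U=\sigma\widetilde FU$ at $c_\nu$ is a single smooth branch, and its slope is a M\"obius function of $\sigma$. Since $(f,g)$ is birational onto its image, distinct points of $Z_\nu$ give distinct branches. They therefore have distinct values $\sigma_z$ and distinct slopes. A point with $p_z>1$ has slope $\infty$, a point with $q_z>1$ has slope $0$, and all others have $\sigma_z^3=1$. Finally, $3d=|Z|\le25$.\Ende

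\smallskip Call $\nu$ {\it free} if $a_\nu\notin f(W)$ and $b_\nu\notin g(W)$. As $|W|\le2$, there is a free index. For free $\nu$, both $p_z$ and $q_z$ have sum $d$ over $Z_\nu$. By (\ref{less}) and Claim~\ref{C4}, $Z_\nu$ then consists of a point $z_-$ of multiplicity $(p:1)$, a point $z_+$ of multiplicity $(1:p)$, and $u$ points of multiplicity $(1:1)$, where
\be\label{free}p\ge2,\qquad n_\nu=u+2,\qquad d=p+1+u.\ee
Write $\sigma_\pm$ for the constants (\ref{pencil}) at $z_\pm$, so that $\sigma_\pm^3=p^{\pm1}$.

\begin{claim}\label{C5} For every free index, $u\le1$.\end{claim}

\proof Suppose there are two points of multiplicity $(1:1)$. After multiplying $U$ by a cube root of unity, their constants $\sigma_z$ are $\zeta=e^{2\pi i/3}$ and $\bar\zeta$. By (\ref{cusp}) the slopes at these points have the same modulus. The slope is a constant multiple of $(\sigma_z-\sigma_+)/(\sigma_z-\sigma_-)$. Therefore
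$$\frac{|\zeta-\sigma_+|}{|\bar\zeta-\sigma_+|}=\frac{|\zeta-\sigma_-|}{|\bar\zeta-\sigma_-|}.$$
Each side is equal to, less than, or greater than one according as the argument of $\sigma_\pm$ is $0$, $2\pi/3$ or $-2\pi/3$. So the arguments of $\sigma_+$ and $\sigma_-$ agree, and the number
$$\frac{\sigma_+}{\sigma_-}=\frac{F_x\widetilde F_y}{F_y\widetilde F_x}(c_\nu)$$
is real. It is a cube root of $p^2$, and a rational expression in the $a_\mu,b_\mu$ with rational coefficients.

All our hypotheses, including the multiplicities, are preserved when a field automorphism of $\C$ is applied to the curve $X$, to $f,g$ and to the targets. Hence all conjugates of this cube root are real. So $p$ is a cube and $p\ge8$, which contradicts (\ref{free}) and $d\le8$.\Ende

\begin{claim}\label{C6} $\gamma=0$ and $|W|=2$.\end{claim}

\proof Otherwise $\gamma=1$ and $W=\emptyset$. Then $\omega$ is holomorphic and every index $\nu$ is free. By Lemma~\ref{L4}, the $(2,1)$-forms through all five points are the multiples of $F$. So some $(2,1)$-form $P$ vanishes at the four points $c_\mu\ne c_\nu$ but not at $c_\nu$. The differential
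$$\frac PF\,\omega=P\,\frac F{\widetilde F}\,\frac{df}{A(f)}$$
has poles only on $Z_\nu$. By (\ref{pencil}) its residues are $p_z\sigma_z$, up to a common non-zero factor. Consequently
$$p^{2/3}\zeta_1+p^{1/3}\zeta_2+u\,\zeta_3=0$$
with cube roots of unity $\zeta_j$. But
$$|p^{2/3}\zeta_1+p^{1/3}\zeta_2|^2\ge p^{4/3}-p+p^{2/3}\ge\tfrac34p^{4/3}>1,$$
whereas $u\le1$.\Ende

\section{Proof of Theorem~\ref{T3}: Counting Geodesics}\label{GEOD}

For a geodesic $\delta$ that joins two cusps of a hyperbolic surface of finite area, let $\ell(\delta)$ be its length between the horocycles of length one at its two ends. Put
$$\Phi_{ij}(s)=\sum_\delta e^{-s\ell(\delta)},$$
where $\delta$ runs over the oriented geodesics from $a_i$ to $a_j$ on $\CD\setminus\{a_1,\dots,a_5\}$. Define $\widetilde\Phi_{ij}(s)$ in the same way for the $b_\nu$. Up to a common factor, these are the {\sc Dirichlet} series in the constant terms of the {\sc Eisenstein} series, and they converge for $s>1$ \cite[Chapter 3]{Iw}. From now on $s>1$ is real. The matrices $\Phi$ and $\widetilde\Phi$ are symmetric, and all their entries are positive. Define the $5\times5$ matrix $E(s)$ by
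$$E_{ij}(s)=\sum_{f(z)=a_i,\ g(z)=b_j}p_z^{1-s}q_z^{s}.$$

\begin{claim}\label{C7} $\Phi(s)E(s)=E(1-s)\widetilde\Phi(s)$.\end{claim}

\proof At a cusp $z$ of $\Omega$, the horocycle of length one at $f(z)$ lifts to the horocycle of length $p_z$. So a geodesic $\delta$ on $\Omega$ from $z$ to $z'$ satisfies
$$\ell(f\delta)=\ell(\delta)-\log p_z-\log p_{z'},$$
and the same holds for $g$ with $q$ in place of $p$. Consider
$$\sum_{f(z)=a_i}\ \sum_{g(z')=b_j}\ \sum_{\delta:\,z\to z'}p_z^s\,q_{z'}^s\,e^{-s\ell(\delta)}.$$
The summand equals $(q_{z'}/p_{z'})^se^{-s\ell(f\delta)}$. Every geodesic ending at $f(z')$ has exactly $p_{z'}$ lifts ending at $z'$. So the sum is the $(i,j)$-entry of $\Phi(s)E(s)$.

The summand also equals $(p_z/q_z)^se^{-s\ell(g\delta)}$. Every geodesic starting at $g(z)$ has exactly $q_z$ lifts starting at $z$. So the sum is also the $(i,j)$-entry of $E(1-s)\widetilde\Phi(s)$.\Ende

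\smallskip Fix a free index $\nu$, with $p$ and $u$ as in (\ref{free}). The only non-zero entry in row $\nu$ or column $\nu$ of $E(s)$ is
$$\tau(s)=p^s+p^{1-s}+u=\tau(1-s).$$
Let $\varphi$ and $\widetilde\varphi$ be the $\nu$-th columns of $\Phi$ and $\widetilde\Phi$. Column $\nu$ and row $\nu$ of Claim~\ref{C7} read $\tau\varphi=E(1-s)\widetilde\varphi$ and $\tau\widetilde\varphi=E(s)^t\varphi$. Hence
\be\label{eigen}E(1-s)E(s)^t\,\varphi=\lambda\varphi,\qquad\lambda=\tau^2\sim p^{2s}\quad(s\to\infty).\ee

Each of the two points of $W$ is mapped to some $(a_i,b_j)$ with $i\ne j$. Join these indices by an edge. The matrix in (\ref{eigen}) is block diagonal with respect to the components of the resulting graph. As $\varphi$ is positive, {\it $\lambda$ is an eigenvalue of every block}. In particular, all free indices have the same $p$ and $u$.

The two points of $W$ have different images. Otherwise the residues of $\omega$ there would be positive multiples of the same non-zero number, and could not have sum zero.

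Put $\lambda_i=E_{ii}(s)E_{ii}(1-s)$. Let $\alpha_i$ be the sum of $p_z$ over $W\cap f^{-1}(a_i)$, and $\beta_i$ the sum of $q_z$ over $W\cap g^{-1}(b_i)$.

\begin{claim}\label{C8} If $i$ is not free, then one of the following holds.
\begin{itemize}
\item[(a)] $\lambda_i/\lambda$ tends to $0$ or $\infty$ as $s\to\infty$.
\item[(b)] $u=1$, $n_i=2$, $\alpha_i=\beta_i=1$, and $\lambda-\lambda_i=2\tau-1$.
\end{itemize}\end{claim}

\proof If $n_i\le1$, then $\lambda_i$ is constant and (a) holds. Let $n_i\ge2$, and let $p^*$ and $q^*$ be the maxima of $p_z$ and $q_z$ on $Z_i$. By Claim~\ref{C4}, $\lambda_i$ is asymptotic to a positive multiple of $(p^*q^*)^s$. Counting the fibres over $a_i$ and $b_i$ and using (\ref{free}), we get
$$p^*=p+u+2-n_i-\alpha_i\und q^*=p+u+2-n_i-\beta_i.$$
If (a) fails, then $p^*q^*=p^2$, and so $p^*+q^*\ge2p$. As $\alpha_i+\beta_i\ge1$ and $u\le1$, this forces $u=1$ and $n_i=2$. Now
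$$(p+1-\alpha_i)(p+1-\beta_i)=p^2.$$
Since $p+1$ does not divide $p^2$, both $\alpha_i$ and $\beta_i$ are positive, and then both equal one. Thus $p^*=q^*=p$ and $E_{ii}=\tau-1$, which is (b).\Ende

\smallskip In either case $|\lambda-\lambda_i|\to\infty$. An index that lies on only one edge has $\alpha_i\beta_i=0$. It therefore satisfies (a), and $\lambda/|\lambda-\lambda_i|$ is bounded for large $s$. Let $\mu$ and $\mu'$ be the products $p_zq_z$ at the two points of $W$. We go through the three possible graphs.

\smallskip{\it The edges are disjoint.} Let the first edge join $1$ and $2$. The characteristic equation of this block is
$$(\lambda-\lambda_1)(\lambda-\lambda_2)=\mu\lambda.$$
So $\lambda-\lambda_2$ is bounded, a contradiction.

\smallskip{\it The edges have one common index.} Let them join $1$ to $2$ and $2$ to $3$. Every minor of the corresponding block of $E$ has at most one non-zero term in its expansion. The {\sc Cauchy--Binet} formula therefore gives the characteristic equation
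$$(\lambda-\lambda_1)(\lambda-\lambda_2)(\lambda-\lambda_3)=\lambda\big(\mu(\lambda-\lambda_3)+\mu'(\lambda-\lambda_1)-\epsilon\mu\mu'\big).$$
Here $\epsilon=0$ if the two off-diagonal entries share a row or a column, and $\epsilon=1$ otherwise. Division by $(\lambda-\lambda_1)(\lambda-\lambda_3)$ again shows that $\lambda-\lambda_2$ is bounded, a contradiction.

\smallskip{\it Both edges join $1$ and $2$.} Then $W$ is mapped to $(a_1,b_2)$ and $(a_2,b_1)$, and the indices $3,4,5$ are free. Put $e_i=d-n_i\ge1$. From $\sum e_i=2d$ and (\ref{free}) we get
$$e_1+e_2=2u+5-p.$$
The inequality $n_3+n_4+n_5\le2d$ shows that $p\ge3$ if $u=1$. For either value of $u$ it follows that $e_1+e_2<2p$, hence $e_1e_2<p^2$.

For $i=1,2$ we have
$$e_i=\alpha_i+\sum_{z\in Z_i}(p_z-1)=\beta_i+\sum_{z\in Z_i}(q_z-1)\quad\text{with}\quad\alpha_i,\beta_i\ge1.$$
So all local degrees of $f$ over $a_i$, and of $g$ over $b_i$, are at most $e_i$. Row $i$ of $E(1-s)$ and column $i$ of $E(s)$ are therefore $O(e_i^s)$. The block in (\ref{eigen}) thus has determinant $O((e_1e_2)^{2s})=o(\lambda^2)$, and its trace is $\lambda_1+\lambda_2+\mu+\mu'$. Since $\lambda$ is an eigenvalue, $\lambda_1+\lambda_2\sim\lambda$.

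Hence one of the two indices, say $1$, satisfies (b). Then $u=1$ and $e_1=d-2=p$, so $e_2=7-2p$. This forces $p=3$, $d=5$ and $e_2=1$. Now $Z_2$ consists of four points of multiplicity $(1:1)$, contrary to Claim~\ref{C4}.

\smallskip So (\ref{less}) is impossible, and Theorem~\ref{T3} follows from Lemma~\ref{L5}.\Ende

\section{Proof of Theorem~\ref{T2} and its Addendum}

Under the hypothesis of Theorem~\ref{T2} we have $\Delta(r)=S(r)$, so statement (iii) of Theorem~\ref{T1} is false. The transformations in (i) and (ii) are determined by small targets, hence are quasi-M\"obius. Suppose (\ref{gund}) holds with such $M_1,M_2$. Discard the zeros and poles of their non-zero coefficients and of their determinants; these have counting function $S(r)$. By Example~\ref{EX1}, the remaining unshared points are exactly the zeros and poles of $h$. Thus sharing {\sc IM}$^*$ is equivalent to (\ref{omit}). This proves the theorem and its converse.

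For part I of the Addendum, the First Main Theorem gives
$$\Delta(r)\le\frac5{K+1}\,T(r)+S(r),$$
so (iii) is false as soon as $K+1>5C$. In part II the maps $M_1,M_2$ are constant and no point has to be discarded. So $h$ has neither zeros nor poles.\Ende

\section{Concluding Remark}

Two questions are left open. First, the constant $C$ was obtained by compactness, and we have no numerical value for it.

Second, Example~\ref{EX2} shows that four pairs admit other curves, but they might still force algebraic dependence over the field of small functions. We have not been able to prove this. For four constant pairs and algebraically independent $f,g$, the $(1,1)$-forms through three of the points bound the counting function $\NN(r)$ of the shared points by $\frac43T(r)+O(1)$. A sharp truncated Second Main Theorem on $\PP^1\times\PP^1$ would give $2T(r)\le\NN(r)+S(r)$ and so settle the constant case. For recent work on such estimates see \cite{SMT}, which has not been used here.

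\end{document}
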